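\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\phie}{\phi_\epsilon}
\newcommand{\etae}{\eta_\epsilon}
\newcommand{\intt}{\int_{-1}^1}
\newcommand{\R}{\mathbb{R}}

\title{Boundary layer limits of charge conserving Poisson-Boltzmann equations: a short proof in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an electroneutral mixture of ions, Lee, Lee, Hyon, Lin and Liu determined the interior and boundary limits of solutions of the one-dimensional charge conserving Poisson-Boltzmann (CCPB) equation with Robin boundary conditions, as the Debye length $\epsilon$ tends to zero. We give a short, self-contained proof of their theorem. When the first integral of the equation is based at an inflection point of the solution, it becomes a sum of nonnegative terms, and all the estimates follow from this identity. When the surface charge is taken as the unknown, the limiting system becomes one monotone scalar equation. The proof needs only one-variable calculus and uniqueness for ordinary differential equations. It also gives an error of order $\epsilon$ that is uniform in the Robin coefficient.
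\end{abstract}

\section{Introduction}

An electrolyte confined between charged walls forms an electric double layer next to each wall. If ions cannot cross the walls, the total amount of each species is prescribed, while its bulk concentration is unknown. The charge conserving Poisson-Boltzmann (CCPB) equation describes the equilibrium potential under this constraint (cf.~\cite{LHLL,WXL}). In one dimension it reads
\begin{equation}\label{ccpb}
\epsilon^2\phie''(x)=\sum_{k=1}^{N_1}\frac{a_k\alpha_k\,e^{a_k\phie(x)}}{\intt e^{a_k\phie(y)}dy}
-\sum_{l=1}^{N_2}\frac{b_l\beta_l\,e^{-b_l\phie(x)}}{\intt e^{-b_l\phie(y)}dy}
\quad\text{for } x\in(-1,1).
\end{equation}
Here $\epsilon>0$ is a scaled Debye length. The anions have valences $-a_k\le-1$ and total concentrations $\alpha_k>0$, and the cations have valences $b_l\ge1$ and total concentrations $\beta_l>0$. We assume global electroneutrality,
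\begin{equation}\label{neutral}
\sum_{k=1}^{N_1}a_k\alpha_k=\sum_{l=1}^{N_2}b_l\beta_l .
\end{equation}

A Stern layer of effective thickness $\etae\ge0$ at each wall leads to the Robin boundary condition (cf.~\cite{BCB})
\begin{equation}\label{robin}
\phie(1)+\etae\phie'(1)=\phi_0^+,\qquad \phie(-1)-\etae\phie'(-1)=\phi_0^- .
\end{equation}
Equation (\ref{ccpb}) is unchanged by reflecting $x$ or adding a constant to $\phie$, so unequal boundary data may be normalized to $-\phi_0^-=\phi_0^+>0$. For existence and uniqueness of the solution, see \cite{LHLL,Lee14} and \cite[Proposition~1.2]{LLHLL}. Neither is used below, since our argument applies to every solution in $C^2([-1,1])$.

The limit $\epsilon\downarrow0$ was studied in \cite{LHLL} for two monovalent species. In that case, (\ref{neutral}) makes the solution odd. This symmetry is lost for general mixtures, and the interior limit of $\phie$ becomes an unknown. Lee, Lee, Hyon, Lin and Liu determined it, together with the boundary limits, in the main theorem of \cite{LLHLL}. They differentiate the equation to obtain monotonicity, bound the gradient by a comparison theorem, and pass to the limit along subsequences in the first integral. They then treat existence, uniqueness and monotonicity for the limiting algebraic system by three separate arguments.

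Later work has addressed the harder case of dimension $d\ge2$, with a fixed positive ratio of Stern length to Debye length on each boundary component. Lyu and Lin \cite{LyuLin} obtained two-term expansions by rescaling, exponential estimates and moving planes. In a study of small departures from electroneutrality, Lin and Lyu \cite{LinLyu} identified the bulk potential as the root of a monotone flux function, using the maximum principle, barriers and comparison with half-line profiles. Our purpose is to show that the one-dimensional theorem, in its full range of Robin coefficients, can be read off from the first integral alone.

\subsection{The layer of the classical PB equation}
Define
\begin{equation}\label{fg}
f(s)=\sum_{k=1}^{N_1}\alpha_ke^{a_ks}+\sum_{l=1}^{N_2}\beta_le^{-b_ls},
\qquad g(s)=\operatorname{sgn}(s)\,\big(f(s)-f(0)\big)^{1/2}.
\end{equation}
The function $f$ is strictly convex and $f'(0)=0$ by (\ref{neutral}), so $g$ is well defined. A decaying solution of the classical Poisson-Boltzmann (PB) equation $2U''=f'(U)$ on a half-line satisfies $|U'|=|g(U)|$. Thus $g$ expresses the scaled surface charge in terms of the potential drop across the layer. This is the Grahame relation \cite{Grahame}.

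The relation suggests the plan of the proof. Electroneutrality forces the two walls to carry opposite charges $\pm p$, so the two potential drops should be $g^{-1}(p)$ and $g^{-1}(-p)$. The boundary condition then leaves a single equation for $p$.

\subsection{The main results}
The first statement is Theorem~1.3 of \cite{LLHLL}.

\begin{theorem}\label{main}
Suppose that (\ref{neutral}) holds and $-\phi_0^-=\phi_0^+>0$, and let $\phie\in C^2([-1,1])$ solve (\ref{ccpb}) and (\ref{robin}). In each of the two cases below,
\[
\lim_{\epsilon\downarrow0}\phie(\pm1)=\pm t
\qquad\text{and}\qquad
\lim_{\epsilon\downarrow0}\phie(x)=c\quad\text{for } x\in(-1,1).
\]
\begin{enumerate}
\item[(i)] If $\etae/\epsilon\to\infty$, then $t=c=0$.
\item[(ii)] If $\etae/\epsilon\to\gamma\in[0,\infty)$, then $(t,c)=(t(\gamma),c(\gamma))$ is the only solution of
\begin{gather}
\phi_0^+-t=\gamma\big(f(t-c)-f(0)\big)^{1/2},\label{s1}\\
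f(t-c)=f(-t-c),\label{s2}\\
|c|<t\le\phi_0^+ .\label{s3}
\end{gather}
This solution has the following properties.
\begin{enumerate}
\item[(A)] As $\gamma\to0$, $t(\gamma)\to\phi_0^+$ and $c(\gamma)\to c^*$, where $c^*$ is the only root of $f(\phi_0^+-c^*)=f(-\phi_0^+-c^*)$ with $|c^*|<\phi_0^+$. As $\gamma\to\infty$, both $t(\gamma)$ and $c(\gamma)$ tend to zero.
\item[(B)] The functions $t(\gamma)$ and $t(\gamma)-c(\gamma)$ are strictly decreasing on $(0,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We obtain cases (i) and (ii) together from the next estimate, which makes no assumption on the behavior of $\etae/\epsilon$.

\begin{theorem}\label{rate}
Let $\phie$ be as in Theorem~\ref{main}, and put $\gamma_\epsilon=\etae/\epsilon$. There are constants $C,M>0$, depending only on the ionic data and $\phi_0^+$, such that
\[
|\phie(\pm1)\mp t(\gamma_\epsilon)|\le C\epsilon,\qquad
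|\phie(x)-c(\gamma_\epsilon)|\le C\epsilon+2\phi_0^+e^{-M(1-|x|)/\epsilon}
\]
for all $0<\epsilon\le1$, $\etae\ge0$ and $x\in[-1,1]$.
\end{theorem}

\begin{remark}
Several ingredients are due to others. The first integral, the relations (\ref{ends}) and the inflection point all occur in \cite{LLHLL}. The value $c_\epsilon$ of $\phie$ at that point is the zero of the frozen nonlinearity, which serves as the reference potential in \cite{LyuLin,LinLyu}. Those two papers also give errors of the order of the Debye length in their setting. Lee \cite{Lee19} combined an approximate Dirichlet-to-Neumann relation with the Robin condition for a nonlocal sinh-Gordon equation in a ball.

The simplification here has two sources. One is the termwise comparison (\ref{key}), which replaces the differentiated equation, the comparison theorem and the boundary gradient bound of \cite{LLHLL}. The other is the scalar equation (\ref{scalar}), which replaces the separate arguments for (\ref{s1})--(\ref{s3}) and the extraction of subsequences.
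\end{remark}

Section~\ref{sec2} contains the proofs of both theorems, and Section~\ref{sec3} is the conclusion.

\section{Electroneutral case: Proof of Theorems \ref{main} and \ref{rate}}\label{sec2}

Let $(\lambda_i,m_i)$ run through the pairs $(a_k,\alpha_k)$ and $(-b_l,\beta_l)$. Then (\ref{neutral}) says that $\sum_im_i\lambda_i=0$, and therefore
\begin{equation}\label{g2}
g(s)^2=\sum_i m_i\big(e^{\lambda_is}-1-\lambda_is\big),
\end{equation}
where every term is nonnegative. Throughout, $0<\epsilon\le1$. The positive constants $C$ and $M$, and those implicit in $O(\epsilon)$, depend only on the $\lambda_i$, the $m_i$ and $\phi_0^+$.

\begin{lemma}\label{lemg}
There is $\kappa>0$ such that $g(s)-g(r)\ge\kappa(s-r)$ for $s\ge r$. In particular, $|g(s)|\ge\kappa|s|$, and $h=g^{-1}$ is an increasing Lipschitz bijection of $\R$ with $h(0)=0$.
\end{lemma}

\begin{proof}
We have $f''\ge2\kappa^2:=\min\{a_1^2\alpha_1,b_1^2\beta_1\}$, and $f'(s)$ has the sign of $s$. Hence
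\[
f'(s)^2=2\int_0^sf'f''\ge4\kappa^2\int_0^sf'=4\kappa^2g(s)^2 .
\]
So $g'=f'/(2g)\ge\kappa$ away from $0$, and $g$ is continuous at $0$.
\end{proof}

All the information that we need from the differential equation is in the following proposition.

\begin{proposition}\label{est}
The solution satisfies
\begin{equation}\label{ends}
\phie'(-1)=\phie'(1),\qquad \phie(-1)=-\phie(1).
\end{equation}
Moreover, there is a number $c_\epsilon$ such that $u=\phie-c_\epsilon$ satisfies $u(-1)<0<u(1)$ and, on $[-1,1]$,
\begin{gather}
|u(x)|\le2\phi_0^+e^{-M(1-|x|)/\epsilon},\label{decay}\\
\epsilon u'(x)=|g(u(x))|+O(\epsilon).\label{grahame}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{est}}

\textbf{Step 1: the first integral.}
Integrating (\ref{ccpb}) and using (\ref{neutral}) gives $\phie'(1)=\phie'(-1)$. The sum of the two conditions in (\ref{robin}) then completes (\ref{ends}), and their difference gives
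\begin{equation}\label{balance}
\intt\phie'\,dx+2\etae\phie'(1)=2\phi_0^+>0 .
\end{equation}
By Rolle's theorem, $\phie''(x_\epsilon)=0$ for some $x_\epsilon\in(-1,1)$. Set
\[
c_\epsilon=\phie(x_\epsilon),\qquad u=\phie-c_\epsilon,\qquad w_i=\frac12\intt e^{\lambda_iu}\,dy .
\]
Equation (\ref{ccpb}) becomes $2\epsilon^2u''=\sum_i(m_i/w_i)\lambda_ie^{\lambda_iu}$. Subtracting the same equation at $x_\epsilon$, where $u=u''=0$, we get
\begin{equation}\label{ode}
2\epsilon^2u''=\sum_i\frac{m_i}{w_i}\,\lambda_i\big(e^{\lambda_iu}-1\big).
\end{equation}
Multiply by $u'$ and integrate from $x_\epsilon$:
\begin{equation}\label{first}
\epsilon^2u'^2=\epsilon^2u'(x_\epsilon)^2+\sum_i\frac{m_i}{w_i}\big(e^{\lambda_iu}-1-\lambda_iu\big).
\end{equation}

\medskip\noindent
\textbf{Step 2: monotonicity and bounds.}
Regard the $w_i$ as fixed numbers in (\ref{ode}). If $u'(x_\epsilon)=0$, uniqueness for the initial value problem gives $u\equiv0$, contrary to (\ref{balance}). So (\ref{first}) shows that $|u'|\ge|u'(x_\epsilon)|>0$ on $[-1,1]$. Thus $u'$ has one sign. By (\ref{balance}), this sign is positive and $\intt u'\,dx\le2\phi_0^+$. Since $u(x_\epsilon)=0$, it follows that
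\[
u(-1)<0<u(1),\qquad |u|\le2\phi_0^+,\qquad u'(x_\epsilon)=\min u'\le\phi_0^+ .
\]
Comparing (\ref{first}) with (\ref{g2}) term by term and taking square roots, we obtain
\begin{equation}\label{key}
\frac{|g(u)|}{\max_i\sqrt{w_i}}\;\le\;\epsilon u'\;\le\;\frac{|g(u)|}{\min_i\sqrt{w_i}}+\epsilon\phi_0^+ .
\end{equation}

\medskip\noindent
\textbf{Step 3: the nonlocal terms.}
The bound on $u$ gives $1/C\le w_i\le C$. Hence (\ref{key}) and Lemma~\ref{lemg} yield $\epsilon u'\ge M|u|$. This says that both functions $ue^{\pm Mx/\epsilon}$ are nondecreasing, so
\[
u(-1)\,e^{-M(1+x)/\epsilon}\le u(x)\le u(1)\,e^{-M(1-x)/\epsilon},
\]
which proves (\ref{decay}). In turn, $|w_i-1|\le C\intt|u|\,dy=O(\epsilon)$, and so $w_i^{-1/2}=1+O(\epsilon)$. Since $g(u)$ is bounded, (\ref{key}) now gives (\ref{grahame}). \qed

\subsection{Proof of Theorems \ref{main} and \ref{rate}}

We first solve the algebraic system. Let
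\[
T(p)=\tfrac12\big(h(p)-h(-p)\big).
\]
By Lemma~\ref{lemg}, $T$ is a continuous increasing bijection of $\R$ with $T(0)=0$.

\begin{lemma}\label{alg}
For each $\gamma\ge0$, the equation
\begin{equation}\label{scalar}
T(p)+\gamma p=\phi_0^+
\end{equation}
has exactly one root $p=p(\gamma)>0$, and (\ref{s1})--(\ref{s3}) has exactly one solution, given by
\begin{equation}\label{param}
t-c=h(p),\qquad -t-c=h(-p).
\end{equation}
This solution is continuous in $\gamma\in[0,\infty)$ and satisfies (A) and (B).
\end{lemma}

\begin{proof}
The condition $|c|<t$ means $-t-c<0<t-c$. Together with (\ref{s2}), it is equivalent to $g(t-c)=-g(-t-c)>0$, that is, to (\ref{param}) for some $p>0$. For such a pair $t=T(p)$, so (\ref{s1}) is exactly (\ref{scalar}), and it implies $t\le\phi_0^+$.

Write (\ref{scalar}) as $\gamma=(\phi_0^+-T(p))/p$, and let $p_0=T^{-1}(\phi_0^+)$. The right side is negative for $p>p_0$. On $(0,p_0]$ it decreases strictly and continuously from $+\infty$ to $0$. Hence $p(\gamma)$ exists, is unique, is continuous and strictly decreasing on $[0,\infty)$, and tends to $0$ as $\gamma\to\infty$.

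Now (B) follows from $t=T(p)$ and $t-c=h(p)$, and the limits as $\gamma\to\infty$ follow from $h(0)=0$. At $\gamma=0$, the system says that $t=\phi_0^+$ and that $c$ satisfies the conditions defining $c^*$. So $c^*=c(0)$ is uniquely determined, and continuity gives the limits as $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $p_\epsilon=\epsilon\phie'(1)=\epsilon\phie'(-1)$ and $p=p(\gamma_\epsilon)$. Since $u(-1)<0<u(1)$, estimate (\ref{grahame}) at $x=\pm1$ reads $g(u(\pm1))=\pm p_\epsilon+O(\epsilon)$. Applying the Lipschitz map $h$ and using (\ref{ends}), we find
\begin{equation}\label{approx}
\pm\phie(1)-c_\epsilon=h(\pm p_\epsilon)+O(\epsilon).
\end{equation}
In particular, $\phie(1)=T(p_\epsilon)+O(\epsilon)$. The Robin condition $\phie(1)+\gamma_\epsilon p_\epsilon=\phi_0^+$ therefore gives $T(p_\epsilon)+\gamma_\epsilon p_\epsilon=\phi_0^++O(\epsilon)$. Subtract (\ref{scalar}) with $\gamma=\gamma_\epsilon$:
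\[
\tfrac12\big[h(p_\epsilon)-h(p)\big]+\tfrac12\big[h(-p)-h(-p_\epsilon)\big]+\gamma_\epsilon\big[p_\epsilon-p\big]=O(\epsilon).
\]
The three brackets have the same sign and $\gamma_\epsilon\ge0$, so the first two are each $O(\epsilon)$. Thus we may replace $p_\epsilon$ by $p$ in (\ref{approx}). Comparison with (\ref{param}) gives
\[
\phie(1)=t(\gamma_\epsilon)+O(\epsilon),\qquad c_\epsilon=c(\gamma_\epsilon)+O(\epsilon).
\]
With (\ref{ends}) and (\ref{decay}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{alg} gives the unique solvability of (\ref{s1})--(\ref{s3}) and properties (A) and (B). It also shows that $(t(\gamma_\epsilon),c(\gamma_\epsilon))$ tends to $(0,0)$ in case (i), and to $(t(\gamma),c(\gamma))$ in case (ii). Let $\epsilon\downarrow0$ in Theorem~\ref{rate}.
\end{proof}

\section{Conclusion}\label{sec3}

Under global electroneutrality, the limits of the one-dimensional CCPB equation are governed by a single number, the surface charge $p$ that solves (\ref{scalar}). By (\ref{param}),
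\[
t=\frac{h(p)-h(-p)}{2},\qquad c=-\frac{h(p)+h(-p)}{2}.
\]
The boundary potential is the odd part of the inverse Grahame relation, and the interior potential is minus its even part. Hence $c=0$ for symmetric electrolytes, where $f$ is even, and a nonzero $c$ reflects unequal screening by anions and cations.

The argument relies on the first integral and is specific to one dimension. It does not address the separate results of \cite{LLHLL} on explicit layer profiles and on non-electroneutral mixtures.

\end{document}
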